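\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Home}{\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pic}{\operatorname{Pic}}
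\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\NL}{\operatorname{NL}}

\title[Surfaces in Calabi--Yau fourfolds and modular forms]{Donaldson--Thomas invariants of surfaces in Calabi--Yau fourfolds and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a form of S-duality for 2-dimensional sheaves on projective Calabi--Yau fourfolds. Over the locus of nonsingular surfaces of any class $\gamma$, the generating series of the reduced Oh--Thomas classes is a power of the eta function times a Noether--Lefschetz series. It is therefore modular, with a weight that does not depend on the topology of the surfaces. The Hilbert scheme of the surfaces may be singular, and their geometric genus is arbitrary. For K3 fibrations with generically nodal singular fibers we prove modularity with the singular fibers included.
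\end{abstract}
\maketitle

\section{Introduction}

The modular behavior that S-duality attributes to counts of 2-dimensional sheaves has mostly been studied on threefolds. Gholampour and Sheshmani proved it for nodal K3 fibrations \cite{GS1}, and for linear systems of surfaces with $h^{0,1}=h^{0,2}=0$ \cite{GS3}, where it follows from a formula of Carlsson and Okounkov \cite{CO}. Feyzbakhsh and Thomas \cite{FT}, following a suggestion of Maulik, proposed to explain the general case by Noether--Lefschetz theory. See \cite{Sh} for recent work on the quintic. Surfaces can also be counted on Calabi--Yau fourfolds \cite{OT, BKP}. The closest earlier work there that we know of is \cite{DSY}, which treats total spaces of canonical bundles of threefolds.

Here we work on an arbitrary projective Calabi--Yau fourfold, where in general there is no threefold to reduce to. We factor the virtual class of the sheaves on nonsingular surfaces into three parts: the virtual class of the Hilbert scheme of the surfaces, a Noether--Lefschetz class, and the square root Euler class of an orthogonal bundle on the Hilbert scheme of points. The second part is modular by the theory of Kudla and Millson. We evaluate the third by proving a square root version of the Carlsson--Okounkov formula. For a plane in a sextic fourfold, for instance, the answer is the cusp form $\eta^{18}$.

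This falls short of a complete S-duality theorem. We treat singular surfaces only in K3 fibrations, we do not treat reducible or nonreduced supports, and we prove nothing new for Calabi--Yau threefolds.

\section{Statement of the results}

Let $(X,H)$ be a nonsingular polarized complex fourfold with a nowhere vanishing 4-form $\omega$, and let $\gamma\in H^4(X,\Q)$ be the class of an effective 2-cycle. Chow groups have rational coefficients, and $H_*$ is Borel--Moore homology with complex coefficients. Let $\M(v)$ be the moduli space of Gieseker stable sheaves $F$ with
$$\ch(F)\sqrt{\td_X}=v=(0,0,\gamma,v_3,v_4).$$

We describe obstruction theories by their virtual tangent complexes, and write $p$ for the projection to a moduli space. For $\M(v)$ the complex is
$$\TT=\big(\tau^{[1,3]}R\Home_p(F,F)\big)[1].$$
It is perfect in degrees $[0,2]$, and Serre duality gives a symmetric isomorphism $\TT\cong\TT^\vee[-2]$. Choose and orient a maximal nondegenerate subspace $V\subset H^1(T_X)$ for the form $(a,b)\mapsto\int_X\iota_a\iota_b\gamma\cup\omega$.

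\begin{thm}[Oh--Thomas \cite{OT}, Bae--Kool--Park \cite{BKP}]
An orientation of $\TT$ determines a class $[\M(v)]^{vir}$ of dimension $1-\gamma^2/2$. Contraction with the Atiyah class gives an orthogonal splitting $\TT=\TT^{red}\oplus V[-1]$, and the same construction applied to $\TT^{red}$ gives a class $[\M(v)]^{red}$ of dimension $1-\gamma^2/2+\dim V/2$. The Hilbert scheme of surfaces of class $\gamma$ also carries classes of both kinds.
\end{thm}

The two classes agree if $V=0$, and the first vanishes otherwise. Classes of nonintegral dimension are zero. The constructions apply to any oriented open subscheme.

Let $B$ be the open subscheme of the Hilbert scheme of $X$ parametrizing nonsingular connected surfaces $S$ of class $\gamma$. It is quasi-projective, since these surfaces have fixed degree. Let $\pi\colon\cS\to B$ be the universal surface and $N$ its normal bundle in $X\times B$. Then $\det N\cong K_{\cS/B}$, and the virtual tangent complex of $B$ is $\TT_B=R\pi_*N$.

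\begin{assumption}\label{orient}
The complex $\TT_B$ is orientable. We fix an orientation.
\end{assumption}

This holds if the components of $B$ are simply connected. In general one can replace $B$ by its orientation double cover throughout.

Let $\M^\circ(v)\subset\M(v)$ be the set of sheaves whose support cycle is a point of $B$. By purity these are the sheaves $i_*(L\otimes I_Z)$, where $i\colon S\hookrightarrow X$ is in $B$, $L$ is a line bundle on $S$, and $Z\subset S$ is finite. All such sheaves are stable.

\begin{lemma}\label{mukai}
Put $\xi=c_1(L)-K_S/2$, let $n$ be the length of $Z$, and let $e(S)$ be the Euler number of $S$. Then
$$v_3=i_*\xi,\qquad v_4=\xi^2/2-n+(e(S)-\gamma^2)/24.$$
\end{lemma}
\begin{proof}
By Grothendieck--Riemann--Roch and $c_1(N)=K_S$,
$$\ch\big(i_*(L\otimes I_Z)\big)=i_*\Big(e^{\xi}\big(1-[Z]+K_S^2/24-c_2(N)/12\big)\Big).$$
Multiply by $\sqrt{\td_X}\,|_S=1+\big(c_2(S)+c_2(N)-K_S^2\big)/24$ and use $\int_Sc_2(N)=\gamma^2$.
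\end{proof}

We show in Section \ref{proofA} that $\M^\circ(v)$ is open, that taking supports is a projective morphism
$$\rho\colon\M^\circ(v)\to B,$$
and that the orientation of $B$ induces one of $\M^\circ(v)$.

Fix a subspace $A\subset \operatorname{NS}(X)_\Q$ that contains $H$ and on which $(a,b)=\int_X\gamma\, a\, b$ is nondegenerate. It embeds isometrically in $H^2(S,\Q)$ for each $S\in B$. One may always take $A=\Q H$.

\begin{defn}\label{series}
For $\mu\in A$ define
$$\DT^\circ_{\gamma,\mu}(q)=\sum_v\rho_*[\M^\circ(v)]^{red}\;q^{(\mu,\mu)/2-v_4},$$
where the sum is over all $v$ with $v_3\cdot a=(\mu,a)$ for every $a\in A$. The coefficients lie in $A_*(B)$.
\end{defn}

For $m\in\Q$ let $\pic_{\mu,m}\subset\pic(\cS/B)$ be the open and closed subscheme on which
$$\xi=\mu+\lambda,\qquad\lambda\perp A,\qquad\lambda^2=-2m.$$
The projection $\nu_m\colon\pic_{\mu,m}\to B$ is projective. It has a relative perfect obstruction theory with tangent complex $(\tau^{\ge1}R\pi_*\O_\cS)[1]$, and so a virtual pullback $\nu_m^!$ \cite{Ma}. For $\alpha\in A_*(B)$ define the Noether--Lefschetz series
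$$\NL_\mu(\alpha)=\sum_m\nu_{m*}\nu_m^!\alpha\;q^m.$$

Let $q=e^{2\pi i\tau}$ and $\eta=q^{1/24}\prod_{k>0}(1-q^k)$. Modular forms are taken for congruence subgroups of the metaplectic cover of $SL_2(\Z)$. Our main result is the following.

\begin{theorem}\label{main}
Under Assumption \ref{orient}, on each connected component of $B$ we have
$$\DT^\circ_{\gamma,\mu}(q)=\eta^{\,\gamma^2-e(S)}\;\NL_\mu\big([B]^{red}\big).$$
The image of $\DT^\circ_{\gamma,\mu}$ in $H_*(B)$ is a weakly holomorphic modular form of weight
$$\frac{\gamma^2}{2}-1-\frac{\dim A}{2}.$$
\end{theorem}

The part of $\M^\circ(v)$ over a projective component of $B$ is a union of compact connected components of $\M(v)$. There Theorem \ref{main} is a statement about numerical invariants. Our second result allows singular surfaces.

\begin{assumption}\label{k3}
There is a flat morphism $f\colon X\to Y$ onto a nonsingular projective surface, and $\gamma$ is the class of a fiber. Every fiber is a K3 surface with at most rational double points, and all but finitely many fibers have at most nodes.
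\end{assumption}

In this case $\M(v)$ is projective and has a support morphism $\rho\colon\M(v)\to Y$. Take $A=\Q H$, and define $\DT_{\gamma,\mu}(q)$ as in Definition \ref{series}, using the classes $\rho_*[\M(v)]^{vir}\in H_2(Y)$ of the whole moduli spaces.

\begin{theorem}\label{fib}
Under Assumption \ref{k3} the spaces $\M(v)$ have canonical orientations, for which $\DT_{\gamma,\mu}(q)$ is a weakly holomorphic modular form of weight $-3/2$ with values in $H_2(Y)$.
\end{theorem}

Since $\gamma^2=0$ here, this is the weight in Theorem \ref{main}. The series is given explicitly by \eqref{gs} below.

\section{Proof of Theorem \ref{main}}\label{proofA}

We first recall the construction in \cite{OT}. One represents $\TT$ by a self-dual complex of vector bundles $T\to E\to T^*$. The intrinsic normal cone $\fC\subset[E/T]$ pulls back to an isotropic cone in $E$, and the virtual class is its image under the square root Gysin map $\sqrt{0_E^!}$. This map has three properties that we use.
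\begin{enumerate}
\item It commutes with flat and Gysin pullbacks.
\item It equals $0_\Lambda^!$ on cones in a positively oriented maximal isotropic subbundle $\Lambda\subset E$. Likewise the square root Euler class satisfies $\sqrt e(E)=e(\Lambda)$.
\item Adding an oriented orthogonal summand $W$ to $E$ multiplies it by $\sqrt e(W)$.
\end{enumerate}

\subsection*{A square root of the Carlsson--Okounkov formula}
Let $S$ be a nonsingular projective surface and $\I$ the universal ideal sheaf on $S\times S^{[n]}$. The trace gives a splitting
\begin{equation}\label{split}
R\Home(\I,\I)=\O\oplus\E[-1],\qquad\E=\mathcal{E}xt^1(\I,\I).
\end{equation}
The same holds on each fiber, so $\E$ is flat over $S^{[n]}$, with finite support on the fibers. For a vector bundle $Q$ on $S$ put
$$W(Q)=p_*(\E\otimes Q).$$
This is a vector bundle of rank $2n\rk Q$, whose K-theory class is $Rp_*Q-R\Home_p(\I,\I\otimes Q)$. For a line bundle $L$, \cite[Corollary 1]{CO} states that
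\begin{equation}\label{co}
\sum_nq^n\int_{S^{[n]}}e(W(L))=\prod_{k>0}(1-q^k)^{L\cdot(K_S-L)-e(S)}.
\end{equation}

Serre duality identifies $W(Q)^*$ with $W(Q^*\otimes K_S)$. Near a point $Z\in S^{[n]}$, both $W(Q)$ and this duality depend only on a neighborhood of $Z$ in $S$.

Let $N$ be any rank 2 bundle with $\det N\cong K_S$. The wedge product on $N$ and the trace pairing on $\Ext^1$ are both skew, so $W(N)$ is an orthogonal bundle of rank $4n$. A line subbundle $L\subset N$ defined near $Z$ gives a maximal isotropic subbundle $W(L)\subset W(N)$ near $Z$. Its fiber at $Z$ depends only on the restriction of $L$ to a finite thickening of $Z$, and these restrictions form a connected family. So $W(N)$ has a unique orientation for which every such $W(L)$ is positive. All of this works for families of surfaces as well.

\begin{prop}\label{sqrtco}
We have
$$G(S,N):=\sum_nq^n\int_{S^{[n]}}\sqrt e(W(N))=\prod_{k>0}(1-q^k)^{c_2(N)-e(S)}.$$
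\end{prop}
\begin{proof}
If $N$ is a sum of line bundles, this is \eqref{co}. In general choose a line bundle $L$ and a map $L\to N$ whose zero scheme $\Sigma$ consists of $s$ reduced points. Then
$$s=c_2(N)-L\cdot(K_S-L).$$
Replacing $S$ by two disjoint copies of itself squares both sides of the formula, and both have constant term 1. So we may assume that $s$ is even.

Let $\mathcal Y$ be the blow up of $S\times\mathbb A^1$ in $\Sigma\times\{0\}$, and let $\Pi$ be the exceptional divisor, a union of $s$ planes. The central fiber is $\widetilde S\cup_D\Pi$, where $D$ is the exceptional divisor of $\widetilde S=\operatorname{Bl}_\Sigma S$. The two bundles
$$N(\Pi)\qquad\text{and}\qquad L(2\Pi)\oplus(K_S\otimes L^{-1})$$
on $\mathcal Y$ have determinant $K_{\mathcal Y/\mathbb A^1}$.

Li and Wu \cite{LW} construct a proper flat degeneration of $S^{[n]}$ whose central fiber is, as a cycle,
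$$\sum_{n_1+n_2=n}(\widetilde S/D)^{[n_1]}\times(\Pi/D)^{[n_2]}.$$
It was used in the same way for line bundles in \cite{GS2}. The subschemes it parametrizes lie in the nonsingular loci of the expanded surfaces, whose dualizing sheaves are pulled back from $K_{\mathcal Y/\mathbb A^1}$. Hence each of our two bundles defines an oriented orthogonal bundle $W$ on the whole degeneration. On each product above, $W$ is the orthogonal sum of the corresponding bundles on the factors. So each of $G(S,N)$ and $G(S,L\oplus K_SL^{-1})$ is the product of a series for $\widetilde S/D$ and a series for $\Pi/D$, both with constant term 1.

On $\widetilde S$ both bundles contain $L(2D)$ as a subbundle. So the two series for $\widetilde S/D$ are equal, both being given by the integrals of $e(W(L(2D)))$. On each plane of $\Pi$ the bundles are $\O(-1)^{\oplus2}$ and $\O(-2)\oplus\O$. Therefore
$$G(S,N)/G(S,L\oplus K_SL^{-1})$$
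depends only on $s$.

To evaluate this ratio take $S=\P^1\times\P^1$, $L=\O(-2,-1-s/2)$ and $N=L\otimes(\O(1,0)\oplus\O(1,s))$. Now $N$ is split, and \eqref{co} shows that the ratio is $\prod_k(1-q^k)^s$. Combining this with \eqref{co} for the original $S$ and $L$ finishes the proof.
\end{proof}

\subsection*{Comparison of the obstruction theories}
Let
$$P=\pic_{\mu,m}\times_B\hilb^n(\cS/B),\qquad\rho\colon P\to B.$$
By \cite[Lemma 6.13]{Ko}, used as in \cite{GS3}, $P$ is the moduli space of rank 1 torsion free sheaves $L\otimes I_Z$ on the fibers of $\pi$ with these invariants. Let $i\colon\cS_P\hookrightarrow X\times P$ be the inclusion, $G$ the universal sheaf on $\cS_P$, and $F=i_*G$. The sheaf $G$ may be twisted by a Brauer class from $P$, but this cancels in all complexes below. Write $W=W(N)$, and let $\TT$ be the pullback to $P$ of the virtual tangent complex of $\coprod_v\M(v)$.

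Put $\A=R\Home(F,F)=i_*R\Home(G,i^!i_*G)$. The kernel of the functor $i^!i_*$ has cohomology algebra $\wedge^\bullet N$. Its canonical truncations give the Koszul filtration $\A_0\to\A_1\to\A_2=\A$. By \eqref{split} the graded pieces are
\begin{equation}\label{graded}
\operatorname{gr}_k\A=i_*\big((\O\oplus\E[-1])\otimes\wedge^kN\big)[-k].
\end{equation}
The filtration is multiplicative, and the induced product is composition tensored with the wedge product.

By Grothendieck duality $F^\vee=i_*(G^\vee\otimes\det N)[-2]$, and the trace of $\A$ is the composite
$$\A\to\operatorname{gr}_2\A\to i_*\det N[-2]\to\O_{X\times P}.$$
So the trace pairing is a pairing of filtered complexes, and between $\operatorname{gr}_k$ and $\operatorname{gr}_{2-k}$ it induces Serre duality on the surfaces. Apply $Rp_*[1]$, and remove the scalar endomorphisms and their dual. We obtain a self-dual filtration $\KK\to\KK^\perp\to\TT$ with graded pieces
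\begin{equation}\label{filt}
\KK,\qquad\rho^*\TT_B\oplus W[-1],\qquad\KK^\vee[-2].
\end{equation}
The middle sum is orthogonal, and
$$\KK=T_{\hilb^n(\cS/B)/B}\oplus\rho^*(\tau^{\ge1}R\pi_*\O_\cS)[1]$$
is perfect in degrees $[0,1]$. It is the tangent complex of the usual obstruction theory of $P$ relative to $B$.

Let $\DD$ be the fiber of $\KK^\perp\to W[-1]$, so that there is an exact triangle
\begin{equation}\label{tri}
\KK\to\DD\to\rho^*\TT_B.
\end{equation}
By \eqref{graded}, the fiber of $\A_1\to i_*(\E\otimes N)[-2]$ lies in degrees $\le1$, and the cone of its map to $\A$ lies in degrees $\ge2$. This fiber is therefore $\tau^{\le1}\A$, and $\DD$ is $Rp_*(\tau^{\le1}\A)[1]$ with the scalars removed.

\begin{lemma}\label{compare}
The morphism $P\to\coprod_v\M(v)$ is an open immersion. The obstruction theory with tangent complex $\TT$ factors through $\DD$, compatibly with \eqref{tri} and the obstruction theories of $\rho$ and $B$. The map $V[-1]\to\TT$ also factors through $\DD$, and induces the map $V[-1]\to\rho^*\TT_B$.
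\end{lemma}
\begin{proof}
Let $\mathbf B$ be the derived moduli space of nonsingular surfaces in $X$. Its tangent complex is $R\pi_*N$. Since $R\Home(I_S,I_S)_0[1]\cong N$, it is \'etale over the derived moduli space of complexes with trivial determinant, and so it induces the obstruction theory of $B$ used in \cite{BKP}. The quadratic form there is also the one in \eqref{filt}, up to an irrelevant sign. Indeed, a map $i_*N[-1]\otimes^Li_*N[-1]\to\O$ factors through $\mathcal H^2_{\cS}(\O)[-2]$. It is thus determined by its effect on cohomology sheaves, where both forms are the wedge product.

Let $\mathbf P$ be the derived moduli space of pairs $(S,G)$, and $\mathbf M$ that of stable sheaves on $X$, both with scalars rigidified. There are morphisms $\mathbf B\leftarrow\mathbf P\to\mathbf M$. All three deformation problems satisfy descent on $X$. So, before rigidifying, their tangent complexes and the maps between them are obtained by applying $Rp_*$ to complexes of $p^{-1}\O_P$-modules on $X\times P$.

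For $\mathbf P$ this complex is an extension of $N$ by $\A_0[1]$. It lies in degrees $\le0$, so its map to $\A[1]$ factors through $(\tau^{\le1}\A)[1]$. This map is the identity on $\A_0[1]$. It is also the identity on $N$, as one sees by moving the pair along a local vector field on $X$. Hence it is an isomorphism. So $\DD$ is the tangent complex of $\mathbf P$, the map $\DD\to\TT$ comes from the derivative of $\mathbf P\to\mathbf M$, and \eqref{tri} is the tangent triangle of $\mathbf P\to\mathbf B$. This proves the second statement.

By \eqref{filt} the cone of $\DD\to\TT$ lies in degrees $\ge1$ at every point. So $P\to\coprod\M(v)$ is bijective on tangent spaces and injective on obstruction spaces, and hence \'etale. It is injective on points, so it is an open immersion.

Finally, $V[-1]\to\TT$ is induced by the Atiyah class $T_X[-1]\to\A$. This factors through $\tau^{\le1}\A$, and its image in $N[-1]$ is the projection $T_X\to N$. That projection induces the corresponding map for $B$.
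\end{proof}

Thus $\coprod_v\M^\circ(v)$ is the union of the schemes $P$, and $\rho$ is a projective morphism on each $\M^\circ(v)$. The orientations of $\TT_B$ and $W$ induce one of $\TT$ through \eqref{filt}. This is the orientation used in Definition \ref{series}.

\subsection*{The virtual class}
We use the following result, stated here for tangent complexes. It also applies to reduced theories, as explained in \cite{BKP}.

\begin{thm}[Park {\cite[Theorem 0.1]{P}}]\label{park}
Let $g\colon P'\to B'$ be a morphism of quasi-projective schemes with oriented symmetric obstruction theories and isotropic normal cones. Suppose that $g$ has a perfect obstruction theory with tangent complex $\KK'$. Suppose also that $\TT_{P'}$ has a self-dual filtration $\KK'\to\DD'\to\TT_{P'}$ whose middle graded piece is $g^*\TT_{B'}$, with its form and orientation, and that the obstruction theory of $P'$ factors through $\DD'$ compatibly with those of $g$ and $B'$. Then $[P']^{vir}=g^![B']^{vir}$.
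\end{thm}

\begin{prop}\label{factor}
We have $[P]^{red}=\sqrt e(W)\cap\rho^![B]^{red}$.
\end{prop}
\begin{proof}
By the last statement of Lemma \ref{compare} we can split $V[-1]$ off $\TT$, $\DD$ and $\rho^*\TT_B$ simultaneously. We do so without changing notation.

To split off $W$ we use Jouanolou's device, as in \cite{GT}. Choose a torsor $\widetilde P\to P$ under a vector bundle, with $\widetilde P$ affine. Pullback to $\widetilde P$ is an isomorphism on Chow groups, so it is enough to prove the formula there. Let $T_0$ be the relative tangent bundle. Since $\widetilde P$ is affine, its cotangent complex is the direct sum of $T_0^*$ and the pullback of the cotangent complex of $P$. Add $T_0$ to $\KK$, $\DD$ and $\KK^\perp$, and add $T_0\oplus T_0^*[-2]$ to $\TT$. This gives obstruction theories on $\widetilde P$ with the same compatibilities as before, whose virtual classes are the pullbacks of those on $P$.

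The obstruction to lifting $W[-1]$ to $\KK^\perp$ lies in $H^2(\widetilde P,W^*\otimes\KK)$. This group vanishes, because $\KK$ lies in degrees $[0,1]$. The form on $\KK^\perp$ is pulled back from the middle graded piece. So any lift is nondegenerate and orthogonal to $\DD$. It gives an orthogonal splitting
$$\TT=\TT'\oplus W[-1],$$
in which $\TT'$ has the self-dual filtration $\KK\to\DD\to\TT'$ with middle graded piece $\rho^*\TT_B$.

The obstruction theory factors through $\DD$, and so through $\TT'$. By Theorem \ref{park} the virtual class defined by $\TT'$ is the pullback of $\rho^![B]^{red}$. Adding the summand $W$ multiplies it by $\sqrt e(W)$.
\end{proof}

Let $h\colon P\to\pic_{\mu,m}$ be the projection, which is smooth with fibers $S^{[n]}$. It is the determinant morphism, and its derivative is the trace. So $\rho^!=h^*\nu_m^!$ by the functoriality of virtual pullbacks \cite{Ma}. Work over one connected component of $B$. Proposition \ref{factor} gives
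$$\rho_*[P]^{red}=\Big(\int_{S^{[n]}}\sqrt e(W)\Big)\,\nu_{m*}\nu_m^![B]^{red}.$$
By Lemma \ref{mukai} this class appears in $\DT^\circ_{\gamma,\mu}$ with exponent $m+n+(\gamma^2-e(S))/24$. Summing over $m$ and $n$ and applying Proposition \ref{sqrtco} proves the formula in Theorem \ref{main}.

\subsection*{Modularity}
Let $U$ be a nondegenerate rational quadratic space, and $\mathcal L\subset U$ a coset of a lattice. Let $\mathcal D$ be the manifold of oriented maximal positive subspaces of $U_{\mathbb R}$. Orthogonal projection of $\lambda\in U$ gives a section $s_\lambda$ of the tautological bundle on $\mathcal D$. Let $\Phi$ be the Mathai--Quillen Thom form of this bundle, with Gaussian factor $e^{-2\pi|x|^2}$.

\begin{thm}[Kudla--Millson \cite{KM}, in the form of \cite{Br}]\label{km}
The series
$$\theta(\tau)=\sum_{\lambda\in\mathcal L}\big(\sqrt{\operatorname{Im}\tau}\;s_\lambda\big)^*\Phi\;\,q^{-\lambda^2/2}$$
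is a closed form on $\mathcal D$, invariant under the isometries that preserve $\mathcal L$. It transforms in $\tau$ with weight $\dim U/2$ under a congruence subgroup, and has moderate growth at the cusps, locally uniformly on $\mathcal D$.
\end{thm}

The next lemma is the usual application of this theorem to Hodge loci; compare \cite{MP, Ga}.

\begin{lemma}\label{nl}
Let $\alpha$ be a cycle on a connected component of $B$. If $h^1(\O_S)>0$, the image of $\NL_\mu(\alpha)$ in $H_*(B)$ is zero. Otherwise it is a holomorphic modular form of weight $(b_2(S)-\dim A)/2$.
\end{lemma}
\begin{proof}
Virtual pullback commutes with proper pushforward. After resolving the components of $\alpha$, we may therefore replace $B$ by a nonsingular connected variety $B'$ and $\alpha$ by $[B']$.

Let $R_m\to B'$ be the covering space of classes $\beta\in H^2(S,\Z)$ for which $\lambda=\beta-K_S/2-\mu$ is orthogonal to $A$ and has square $-2m$. It carries the holomorphic section $s=\beta^{0,2}=\lambda^{0,2}$ of $R^2\pi_*\O$. By the Hodge index theorem the sets $\{|s|\le c\}$ are proper over $B'$.

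By the exponential sequence, $\pic_{\mu,m}$ is a torsor over the zero scheme of $s$ under the abelian scheme $\pic^0$. A virtual class depends only on the scheme and the K-theory class of the tangent complex \cite{Si}. Hence $\nu_m^![B']$ is the pullback of the localized Euler class of $s$. If $h^1(\O_S)>0$ the torsor has fibers of positive dimension, and the pushforward vanishes.

Suppose that $h^1(\O_S)=0$. Take $U=A^\perp\subset H^2(S,\Q)$. The vectors $\lambda$ above, for all $m$, form a monodromy invariant coset $\mathcal L$, unless there are none. Each of them arises from $|H^2(S,\Z)_{tors}|$ classes $\beta$. The real points of $H^{2,0}\oplus H^{0,2}$ form a maximal positive subspace of $U_{\mathbb R}$, which we identify with $H^2(\O_S)$. So $\theta$ pulls back under the period map to a form on $B'$.

Up to the factor $|H^2(S,\Z)_{tors}|$, the coefficient of $q^m$ in this form is the sum over the sheets of $R_m$ of the pullback by $s$ of a Thom form. That Thom form differs from one with compact support on the fibers by the differential of a rapidly decreasing form, and the sums over the sheets converge locally uniformly. So the coefficient represents the pushforward of the localized Euler class, which is $\nu_{m*}\nu_m^![B']$. In particular its class does not depend on $\tau$. Pairing with compactly supported closed forms on $B'$ and applying Theorem \ref{km} proves the lemma.
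\end{proof}

If $h^1(\O_S)=0$, then $e(S)=b_2(S)+2$. So on each of the finitely many components of $B$ the image of $\DT^\circ_{\gamma,\mu}$ in homology is zero or has weight
$$\frac{\gamma^2-e(S)}2+\frac{b_2(S)-\dim A}2=\frac{\gamma^2}2-1-\frac{\dim A}2.$$
This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{fib}}

We cut the virtual class down to the threefolds lying over curves in $Y$. Reductions of this kind from fourfolds to threefolds go back to \cite{CL}.

For an ample class $a$ on $Y$ we have $\gamma\cdot f^*a\cdot H=0$. So $f$ contracts every component of an effective cycle of class $\gamma$ to a point. The fibers are integral, so the cycle is a single fiber. Hence every pure sheaf of class $\gamma$ is stable, and $\M(v)$ is projective.

Fix a Hilbert polynomial, and let $\M$ be the union of the corresponding spaces $\M(v)$. Local functions on $Y$ act on the universal sheaf by endomorphisms. These are functions on $\M$, because the sheaves are simple. This defines $\rho\colon\M\to Y$. Fix a self-dual resolution $T\to E\to T^*$ of $\TT$. The virtual dimension is 1, so $\rk E=2\rk T-2$.

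Let $C\subset Y$ be a nonsingular curve, not necessarily closed, such that $X_C=f^{-1}(C)$ is nonsingular. Then $\M_C=\rho^{-1}(C)$ is the corresponding moduli space of sheaves on $X_C$. It has a perfect obstruction theory whose tangent complex $\TT_C$ has rank 0, with cohomology $\Ext^1_{X_C}(F,F)$ and $\Ext^2_{X_C}(F,F)$ at $F$ \cite[Section 2]{GS1}. Write $N_C$ for the pullback of $N_{C/Y}$. The Koszul filtration for $X_C\subset X$ gives an exact triangle on $\M_C$, whose fiber at $F$ is
$$R\!\operatorname{Hom}_{X_C}(F,F)\to R\!\operatorname{Hom}_X(F,F)\to R\!\operatorname{Hom}_{X_C}(F,F)\otimes N_C[-1].$$
So the cone of $\TT_C\to\TT|_{\M_C}$ lies in degrees $\ge0$, and its zeroth cohomology is $N_C$ after any base change. Let $\LL\to\TT|_{\M_C}$ be the preimage of this $N_C$. It fits into an exact triangle
\begin{equation}\label{lag}
\TT_C\to\LL\to N_C.
\end{equation}

The complex $\LL$ is perfect of rank 1 in degrees $[0,1]$, and the cone of $\LL\to\TT|_{\M_C}$ lies in degrees $\ge1$ at each point. Hence
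$$h^1/h^0(\LL)=[\Lambda/T]$$
for a subbundle $\Lambda\subset E|_{\M_C}$ of rank $\rk T-1$. Its fiber at $F$ is the preimage in $E$ of the image of $\Ext^2_{X_C}(F,F)\to\Ext^2_X(F,F)$. The pairing on this image factors through $\Ext^4_{X_C}(F,F)=0$. So $\Lambda$ is maximal isotropic at every point.

We orient $E$ by requiring every such $\Lambda$ to be positive. To see that this is possible, call a function $g$ near $y\in Y$ admissible if $g\circ f$ is a submersion along $f^{-1}(y)$. At each of the finitely many singular points of this fiber $df$ has rank 1. So admissibility is a nonempty open condition on $dg_y$. The level sets of an admissible $g$ give an algebraic family of subspaces $\Lambda$ near $\rho^{-1}(y)$, and so a local orientation. Any two admissible functions lie on an affine line of functions, all but finitely many of which are admissible. So the local orientations agree and glue.

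Now let $C$ be a general member of a very ample linear system. Embed $\M$ in $Y\times\P^k$ over $Y$, and let $J$ be its ideal. A local equation of $C$ is then a nonzerodivisor on $\bigoplus J^j/J^{j+1}$. So the normal cone of $\M_C$ in $C\times\P^k$ is the restriction of the normal cone of $\M$ in $Y\times\P^k$. In terms of intrinsic normal cones,
$$C\cdot[\fC_\M]=[\fC_\M|_{\M_C}],$$
and $\fC_{\M_C}\to\fC_\M|_{\M_C}$ is a torsor under $N_C$.

By \eqref{lag}, the map $h^1/h^0(\TT_C)\to[\Lambda/T]$ is also a torsor under $N_C$. It is compatible with the map of cones, because pushforward from $X_C$ to $X$ is a morphism of derived moduli spaces. So $\fC_\M|_{\M_C}$ lies in $[\Lambda/T]$, and its preimage contains $\fC_{\M_C}$ as a closed substack. Both are bundles of affine lines over $\fC_\M|_{\M_C}$, so they are equal. Properties (1) and (2) of $\sqrt{0^!_E}$ now give
$$C\cdot[\M]^{vir}=0^!_{[\Lambda/T]}\,[\fC_\M|_{\M_C}]=0^!_{h^1/h^0(\TT_C)}\,[\fC_{\M_C}].$$
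The right side is the virtual class of the moduli space of sheaves on the threefold $X_C$.

Take $C$ very general, so that this holds for all Hilbert polynomials. By Assumption \ref{k3}, $X_C\to C$ is a K3 fibration with at most nodal fibers. Let $\widetilde X_C\to\widetilde C$ be the smooth K3 fibration obtained from it by a double cover of $C$ and a small resolution. Put $\ell=\gamma\cdot H^2$ and $\mu=(d/\ell)H$; the series vanishes unless $d\in\Z$. Let $\widetilde\Theta_d$ be the Noether--Lefschetz series of $\widetilde X_C$ for classes of degree $d$. It is a modular form of weight $21/2$ \cite{MP}. By \cite[Theorem 2]{GS1} the generating series of the invariants of $X_C$, with our normalization of the exponents, is $\widetilde\Theta_d/2\eta^{24}$. (In \cite{GS1} the contribution of the zero class is written as a separate correction term. Here it is the constant term of $\widetilde\Theta_0$.) Therefore
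\begin{equation}\label{gs}
C\cdot\DT_{\gamma,\mu}(q)=\frac{\widetilde\Theta_d(q)}{2\,\eta^{24}},
\end{equation}
which has weight $21/2-12=-3/2$. The coefficients of $\DT_{\gamma,\mu}$ lie in $\operatorname{NS}(Y)_\Q$, which is spanned by very ample classes and has a nondegenerate intersection form. This completes the proof of Theorem \ref{fib}.

\section{Examples}

In all the examples $A=\Q H$.

\begin{example}[Classes of degree one]
Let $H$ be very ample and $\gamma\cdot H^2=1$. Every effective cycle of class $\gamma$ is a plane. So $B$ is projective and $\M^\circ(v)=\M(v)$. For $\mu\in(\frac12+\Z)H$, Theorem \ref{main} determines the whole series, however singular $B$ may be:
$$\DT^\circ_{\gamma,\mu}(q)=\eta^{\gamma^2-3}\,[B]^{red}.$$
\end{example}

\begin{example}[Sextic fourfolds]
Let $X\subset\P^5$ be a nonsingular sextic. For a nonsingular surface $S\subset X$ we have $\gamma^2=15\deg S-e(S)+K_S^2$.

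For a plane this gives $\gamma^2=21$. Two distinct planes have intersection number $0$, $1$ or $-4$, so a plane is the only surface in its class. It is rigid and semiregular, so $[B]^{red}$ is a point for one of the two orientations \cite{BKP}. Hence
$$\DT^\circ_{\gamma,H/2}(q)=\eta^{18}=q^{3/4}(1-18q+135q^2-510q^3+\cdots).$$
Here $N$ has no line subbundle, since $c_2(N)$ is odd while $L\cdot(K_S-L)$ is always even. So this case needs Proposition \ref{sqrtco} and not only \eqref{co}.

For a nonsingular quadric surface $\gamma^2=34$. Its normal bundle is the kernel of a map $\O(1)^2\oplus\O(2)\to\O(6)$, given by a regular sequence of forms of degrees $5,5,4$. These have no syzygy of degree 6, so the quadric is rigid. It is semiregular by \cite{BKP}. Its contributions for $\mu=0$ and $\mu=H/2$ are
$$\eta^{30}\sum_{k\in\Z}q^{k^2}\qquad\text{and}\qquad\eta^{30}\sum_{k\in\Z}q^{(k+1/2)^2}.$$
\end{example}

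\begin{example}[Lagrangian surfaces]
Let $X$ be holomorphic symplectic and $S\subset X$ a nonsingular Lagrangian surface. Then $N\cong\Omega_S$, so $\gamma^2=e(S)$ and the eta function drops out. Only line bundles contribute. A Lagrangian plane is rigid and semiregular \cite{BKP}, and it contributes the constant series $\pm1$ whenever $\mu+K_S/2$ is integral.
\end{example}

\begin{example}[Quartic fibrations]
Let $X\subset\P^2\times\P^3$ be a general hypersurface of bidegree $(3,4)$, with $H=\O(1,1)$. The projection to $Y=\P^2$ satisfies Assumption \ref{k3}. A line in $Y$ maps to a curve of degree 3 in the space of quartic surfaces. Let $\Theta_d$ be the Noether--Lefschetz series of a Lefschetz pencil of quartics. It is computed in \cite{MP}:
$$\Theta_0=-1+108q+\cdots,\qquad\Theta_1=320q^{9/8}+\cdots,\qquad\Theta_2=5016q^{3/2}+\cdots.$$
By \eqref{gs}, $\DT_{\gamma,dH/4}(q)$ is $3\Theta_d/\eta^{24}$ times the class of a line. For $d=0$ this series begins $-3q^{-1}+252+\cdots$.
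\end{example}

\end{document}
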